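\documentclass[12pt]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\T{\mathbb{T}}
\newcommand\Sym{\R^{3\times 3}_{\mathrm{sym}}}
\newcommand\Qsd{\mathcal{Q}}
\newcommand\Km{K^{(m)}}
\newcommand\Kinfty{K^{(\infty)}}
\newcommand\Klc{K^{\mathrm{lc}}}
\newcommand\Hrel{H^{\mathrm{rel}}}
\newcommand\conv{\mathrm{conv}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Relaxation of pressure-dependent elastic domains]
{Supporting lines and the relaxation of pressure-dependent elastic domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
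We study elastic domains that are described by the pressure $p$ and the Mises
shear stress $q$. Conti, M\"uller and Ortiz proved that the image in the
$(p,q)$-plane of the symmetric div-quasiconvex hull of such a domain is the
region cut out by convexity and by Tartar's inequality, provided that this
region is connected. We give a short proof of their theorem. At each pressure,
the region is bounded by a supporting line and a supporting hyperbola, and a
comparison of their slopes shows that one of the two bounds is attained by a
simple laminate. All lower values of $q$ are then reached by exchanging
eigenvalues. An example shows that the connectedness assumption cannot be
omitted.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

We are concerned with the static problem of limit analysis, in which the stress
in a solid is a divergence-free field taking values in a compact set
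$K\subseteq\Sym$, the elastic domain. For some materials $K$ is not convex,
silica glass being a prominent case \cite{MJ,SHCO}. Finely oscillating stresses
may then have averages outside $K$, and the macroscopic response is governed by
a larger set, the symmetric div-quasiconvex hull of $K$.

The theory of these hulls was developed by Conti, M\"uller and Ortiz \cite{CMO},
on the basis of the $\mathcal A$-quasiconvexity of Fonseca and M\"uller
\cite{FM}. Their main result \cite[Th.~4.1]{CMO} treats sets $K$ defined by a
condition on the pressure $p$ and the shear stress $q$. It identifies the image
of the hull in the $(p,q)$-plane with an explicit set $\Hrel$, whenever $\Hrel$
is connected. The definition of the hull involves a growth exponent. That all
exponents in $(1,\infty)$ give the same set is shown in \cite[Th.~3.6]{CMO} by
truncating stress potentials. Behn, Gmeineder and Schiffer \cite{BGS} gave a
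more elementary argument in this range and included the exponents $1$ and
$\infty$. For the formula itself, we know of no proof other than the original
one.

The difficult part of the formula is the inner bound, which requires a
microstructure for every point of $\Hrel$. In \cite{CMO}, the axis $q=0$ is
treated first, by a covering and compactness argument followed by an iterated
lamination. Through each remaining point one then builds a continuous family of
rank-two curves indexed by $S^1$, and selects one of them by a topological
argument \cite[Lemmas 4.6, 4.9 and 4.10]{CMO}.

In this paper, we give a proof that needs neither the analysis of the axis, nor
the family of curves, nor the selection argument. It rests on two observations.
First, by isotropy it is enough to reach the \emph{highest} point of $\Hrel$ at
each pressure. Second, at that point the two constraints defining $\Hrel$ supply
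the laminate. Each constraint has an optimal bounding curve, a line in one case
and a hyperbola in the other, which touches the original domain on both sides.
The line can fail to be a rank-two curve only by being flatter than a critical
slope, and the hyperbola only by being steeper than the same slope. Except in a
trivial case, the positions of the contact points prevent both from failing.

Several ingredients are taken from earlier work. The outer bound comes, as in
\cite{CMO}, from Tartar's inequality \cite{Tartar}. We keep an error term in its
Fourier proof, in the spirit of the projection estimates of \cite{FM}, so that
no result on independence of the exponent is needed. The rank-two lines and
hyperbolas are those of \cite{CMO}, and the hyperbolas already appear in
\cite{SHCO}. Averaging a vector with a transposition of itself is a classical
device in majorization \cite{HLP}; it is applied to one particular type of
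matrix at the end of the proof of \cite[Lemma 4.9]{CMO}.

Section \ref{sec:hulls} contains the definitions and the two standard results
that we quote. In Section \ref{sec:relax}, we state the formula,
Theorem \ref{theomain}, and prove it. Section \ref{sec:compl}, which is not
needed for the proof, recovers the description of the full hull under a slope
condition and shows that the formula may fail if $\Hrel$ is disconnected.

\section{Symmetric div-quasiconvex functions and hulls}
\label{sec:hulls}

We first fix the notation. Integrals are taken over the torus
$\T:=\R^3/\Z^3$. The mean of a field $u$ is $\bar u$, and its Fourier
coefficients are $\hat u(k)$, $k\in\Z^3$. Matrices carry the Euclidean norm. A
segment $[A,B]\subseteq\Sym$ is called a \emph{rank-two segment} if
$\det(A-B)=0$.

\begin{definition}
For a locally bounded Borel function $g:\Sym\to[0,\infty)$, let
\[
 \Qsd g(\sigma):=\inf\Big\{\int g(\varphi)\,dx:\
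 \varphi\in C^\infty(\T;\Sym),\ \Div\varphi=0,\ \bar\varphi=\sigma\Big\}.
\]
We call $g$ symmetric div-quasiconvex if $\Qsd g=g$. For $K\subseteq\Sym$
compact and nonempty, and $1<m<\infty$, let
\begin{align*}
 \Km&:=\{\sigma:\ \Qsd d_m(\sigma)=0\},
   \qquad\text{where } d_m:=\dist^m(\cdot,K),\\
 \Kinfty&:=\{\sigma:\ g(\sigma)\le\max\nolimits_K g
   \text{ for all continuous}\\
 &\hspace{4cm}\text{symmetric div-quasiconvex } g\ge0\}.
\end{align*}
The lamination hull $\Klc$ is the smallest set that contains $K$ and contains
every rank-two segment whose endpoints it contains.
\end{definition}

The hull $K^{\mathrm{sdqc}}$ of \cite{CMO} is, by definition, $\Km$ for any
$m\in(1,\infty)$. We shall use the following two results.

\begin{enumerate}
\item[(A)] \emph{If $g:\Sym\to[0,\infty)$ is continuous, then $\Qsd g$ is
symmetric div-quasiconvex and is convex on every rank-two segment.}
This is \cite[Prop.~3.4]{FM}. It applies because the symbol
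$\sigma\mapsto\sigma k$ of the divergence has rank $3$ for every $k\ne0$, and
the union of its kernels is the set of singular matrices.

\item[(B)] \emph{The operator $R=\Delta^{-1}\Div\Div$, defined by
\[
 \widehat{Ru}(0):=0,\qquad
 \widehat{Ru}(k):=\frac{k\cdot\hat u(k)k}{|k|^2}\quad\text{for }k\ne0,
\]
is bounded from $L^m(\T;\Sym)$ to $L^m(\T)$ for $1<m<\infty$.}
This is the boundedness of the periodic Riesz transforms, see
\cite[Ch.~VII, \S3]{SW} or \cite[Prop.~2.13]{FM}. For $m=2$, it follows from
Plancherel's theorem.
\end{enumerate}

\begin{lemma}\label{lemmachain}
For $1<m<\infty$, we have $\Klc\subseteq\Kinfty\subseteq\Km$.
\end{lemma}
\begin{proof}
By (A), each $g$ in the definition of $\Kinfty$ is convex on rank-two segments,
which gives the first inclusion. Again by (A), the finite function $\Qsd d_m$ is
symmetric div-quasiconvex and separately convex in the six independent entries
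of $\sigma$, hence continuous. It vanishes on $K$, and therefore on $\Kinfty$.
\end{proof}

\section{Explicit relaxation in the pressure--shear plane}
\label{sec:relax}

\subsection{Setting and main result}

For $\sigma\in\Sym$, let
\[
 p(\sigma):=\frac13\Tr\sigma,\qquad
 \sigma_D:=\sigma-p(\sigma)\Id,\qquad
 q(\sigma):=\frac{|\sigma_D|}{\sqrt2},
\]
and let $\Phi:=(p,q)$, which maps $\Sym$ onto $\R\times[0,\infty)$. Given a
nonempty compact set $H\subseteq\R\times[0,\infty)$, we put
\[
 \hat H:=\{(p,\theta q): (p,q)\in H,\ 0\le\theta\le1\},\qquad
 f_s(p,q):=\frac43q^2-(p-s)^2,
\]
and, writing $\hat H^\conv$ for the convex hull of $\hat H$,
\begin{equation}\label{eqHrel}
 \Hrel:=\{y\in\hat H^\conv:\ f_s(y)\le\max\nolimits_H f_s
 \text{ for all } s\in\R\}.
\end{equation}
This is the set defined in \cite{CMO}, where the separating functions are $3f_s$
up to additive constants.

\begin{theorem}[Conti, M\"uller and Ortiz]\label{theomain}
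Let $H\subseteq\R\times[0,\infty)$ be compact and nonempty, and let
$K:=\Phi^{-1}(H)$. If $\Hrel$ is connected, then, for every $m\in(1,\infty)$,
\[
 \Phi(\Klc)=\Phi(\Kinfty)=\Phi(\Km)=\Hrel.
\]
\end{theorem}
\begin{proof}
Lemma \ref{lemmaouter} below gives $\Phi(\Km)\subseteq\Hrel$, and
Lemma \ref{lemmainner} gives $\Hrel\subseteq\Phi(\Klc)$. Lemma \ref{lemmachain}
closes the chain of inclusions.
\end{proof}

From now on, we stretch the vertical axis and use, in place of $q$, the
coordinate
\[
 r:=\frac{2q}{\sqrt3},\qquad\text{so that}\qquad
 r^2(\sigma)=\frac23|\sigma_D|^2,\qquad f_s=r^2-(p-s)^2.
\]
The map $\Phi$ and all planar sets keep their names.

\subsection{Outer bound}

We begin with Tartar's inequality, written for fields that need not be
divergence-free.

\begin{lemma}\label{lemmatartar}
Let $u\in L^\infty(\T;\Sym)$, $v:=p(u)-p(\bar u)$ and $s\in\R$. Then,
\[
 f_s(\Phi(\bar u))\le\int f_s(\Phi(u))\,dx+2\int v\,Ru\,dx.
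\]
\end{lemma}
\begin{proof}
Applying $R$ to $u=p(u)\Id+u_D$ gives
\begin{equation}\label{eqsplit}
 Ru=v+Ru_D.
\end{equation}
If $n\in\R^3$ is a unit vector and $A$ is a trace-free complex matrix, then
$|n\cdot An|^2=|A\cdot(n\otimes n-\frac13\Id)|^2\le\frac23|A|^2$. Hence, by
\eqref{eqsplit} and Plancherel's theorem,
\[
 \int(v^2-2v\,Ru)\,dx\le\int|Ru_D|^2\,dx\le\int r^2(u)\,dx-r^2(\bar u).
\]
It remains to insert $\int v^2\,dx=\int(p(u)-s)^2\,dx-(p(\bar u)-s)^2$.
\end{proof}

\begin{lemma}\label{lemmaouter}
For $1<m<\infty$, we have $\Phi(\Km)\subseteq\Hrel$.
\end{lemma}
\begin{proof}
Let $\sigma\in\Km$. There are smooth divergence-free fields $\varphi_j$ with
mean $\sigma$ such that $\dist(\varphi_j,K)\to0$ in $L^m$. Let $u_j(x)$ be a
point of $K$ nearest to $\varphi_j(x)$, chosen measurably. Since
$u_j-\varphi_j\to0$ in $L^m$ and $R\varphi_j=0$, we obtain from (B) that
\begin{equation}\label{equj}
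 \bar u_j\to\sigma\qquad\text{and}\qquad Ru_j\to0\ \text{ in } L^m.
\end{equation}
The $u_j$ are uniformly bounded and $\Phi(u_j)\in H$. Thus
Lemma \ref{lemmatartar} yields, in the limit, $f_s(\Phi(\sigma))\le\max_H f_s$
for every $s$.

By convexity of $r$, we have $r(\bar u_j)=\theta_j\int r(u_j)\,dx$ for some
$\theta_j\in[0,1]$. So $\Phi(\bar u_j)$ is the mean of the $\hat H$-valued map
$(p(u_j),\theta_jr(u_j))$ and lies in the compact set $\hat H^\conv$. The same
is then true of $\Phi(\sigma)$.
\end{proof}

\subsection{Inner bound}

We write $G:=\Phi(\Klc)$ and note that $H\subseteq G$. The first lemma reduces
the problem to the highest point at each pressure.

\begin{lemma}\label{lemmadown}
If $(p_*,r_*)\in G$, then $\{p_*\}\times[0,r_*]\subseteq G$.
\end{lemma}
\begin{proof}
Conjugation by an orthogonal matrix preserves $K$ and rank-two segments, hence
also $\Klc$. Thus $\Klc$ contains a matrix
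$\diag(\lambda_1,\lambda_2,\lambda_3)$ with invariants $(p_*,r_*)$ and
$\lambda_1\le p_*\le\lambda_2$. Moreover, any diagonal matrix in $\Klc$ is
joined, by a rank-two segment in $\Klc$, to the matrix obtained by exchanging
two of its diagonal entries. Moving along this segment for the first two
entries, we reach $\diag(p_*,2p_*-\lambda_3,\lambda_3)$. Doing the same for the
last two, we reach $p_*\Id$. Along this path $p$ is constant, and $r$ passes
continuously from $r_*$ to $0$.
\end{proof}

Next, we record the curves that are traced by rank-two segments.

\begin{lemma}\label{lemmaarcs}
Let $\gamma:[a,b]\to[0,\infty)$ be of one of the forms
\[
 \gamma(p)=\beta(p-s),\ \ |\beta|\ge1,
 \qquad\text{or}\qquad
 \gamma(p)=\sqrt{(p-s)^2+c},\ \ c\ge0.
\]
If both endpoints of the graph of $\gamma$ lie in $H$, then the graph lies in
$G$.
\end{lemma}
\begin{proof}
We have $\gamma^2(p)=(p-s)^2+w^2(p)$ with $w$ affine, namely
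$w(p)=\sqrt{\beta^2-1}\,(p-s)$ or $w(p)=\sqrt c$. The affine map
\[
 \xi(p):=p\Id+\frac{p-s}2\diag(1,1,-2)+\frac{\sqrt3}2w(p)\diag(1,-1,0)
\]
satisfies $\Phi(\xi(p))=(p,\gamma(p))$ and $\xi_{33}(p)=s$. Therefore,
$[\xi(a),\xi(b)]$ is a rank-two segment with endpoints in $K$.
\end{proof}

The endpoints will be supplied by an elementary fact on supporting lines.

\begin{lemma}\label{lemmasupport}
Let $S\subseteq\R^2$ be compact, with points strictly on both sides of the line
$\{p=p_*\}$. Then there is an affine function $\ell$ such that $t\le\ell(p)$ for
all $(p,t)\in S$, with equality at two (possibly equal) points of $S$ whose
abscissae satisfy $p_-\le p_*\le p_+$.
\end{lemma}
\begin{proof}
The concave function $p\mapsto\max\{t:(p,t)\in S^\conv\}$ has a supporting
affine function $\ell$ at the interior point $p_*$ of its domain. Write
$(p_*,\ell(p_*))$ as a convex combination, with positive weights, of points of
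$S$. All of these lie on the graph of $\ell$, and we take the leftmost and the
rightmost.
\end{proof}

\begin{lemma}\label{lemmainner}
If $\Hrel$ is connected, then $\Hrel\subseteq G$.
\end{lemma}
\begin{proof}
Let $I$ be the smallest interval containing the pressures of all points of $H$.
Since $H\subseteq\Hrel\subseteq I\times[0,\infty)$ and $\Hrel$ is connected,
$\Hrel$ projects onto $I$.

Fix $(p_*,r_*)\in\Hrel$. By Lemma \ref{lemmadown}, it suffices to find
$(p_*,r)\in G$ with $r\ge r_*$. If $p_*$ is an endpoint of $I$, then $(p_*,r_*)$
is a convex combination of points of $\hat H$ with pressure $p_*$, so $H$ itself
contains such a point.

Otherwise, we apply Lemma \ref{lemmasupport} to $H$ and to
$\{(p,r^2-p^2):(p,r)\in H\}$, and complete the square in the second case. We
obtain an affine function $\ell$ and numbers $s,c\in\R$ such that
\begin{equation}\label{eqtwobounds}
 r\le\ell(p)\qquad\text{and}\qquad r^2\le(p-s)^2+c
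 \qquad\text{for all }(p,r)\in H.
\end{equation}
The first bound is attained at points of $H$ with pressures $a_-\le p_*\le a_+$,
and the second at points of $H$ with pressures $b_-\le p_*\le b_+$. Both bounds
extend to $\Hrel$: the first holds on $\hat H^\conv$, and the second reads
$f_s\le c$. As $\Hrel$ projects onto $I$, both right-hand sides are nonnegative
on $I$. In particular,
\[
 h(p):=\sqrt{(p-s)^2+c}
\]
is defined on all of $I$, and $r_*\le\min\{\ell(p_*),h(p_*)\}$.

If $|\ell'|\ge1$, then Lemma \ref{lemmaarcs} on $[a_-,a_+]$ gives
$(p_*,\ell(p_*))\in G$. If $c\ge0$, then the same lemma on $[b_-,b_+]$ gives
$(p_*,h(p_*))\in G$.

Assume finally that $|\ell'|<1$ and $c<0$. Then $s\notin I$, and in the interior
of $I$ the derivative $h'=(p-s)/h$ has constant sign and modulus greater than
$1$. Hence, $h-\ell$ is strictly monotone on $I$. Evaluating
\eqref{eqtwobounds} at the contact points gives
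\[
 (h-\ell)(b_\pm)\le0\le(h-\ell)(a_\pm).
\]
If $h-\ell$ increases, then $b_+\le a_-$, which forces $a_-=p_*$. If it
decreases, then $a_+\le b_-$, which forces $a_+=p_*$. In either case,
$(p_*,\ell(p_*))\in H\subseteq G$.
\end{proof}

The proof of Theorem \ref{theomain} is now complete.

\section{The full hull and a disconnected example}
\label{sec:compl}

We first show that the same curves yield the companion result
\cite[Th.~4.2]{CMO}; the choice of direction in the proof follows
\cite[Lemma 4.8]{CMO}. If $\Hrel$ is connected, it has the form
$\{(p,r):p\in I,\ 0\le r\le\psi(p)\}$. The condition $|dq/dp|\le\sqrt3/4$ of
\cite{CMO} then reads $|\psi'|\le1/2$.

\begin{lemma}
Let $\Hrel$ be connected, and assume that $\psi$ is differentiable with
$|\psi'(p)|\le1/2$ wherever $(p,\psi(p))\notin H$. Then,
$\Klc=\Kinfty=\Km=\Phi^{-1}(\Hrel)$.
\end{lemma}
\begin{proof}
We need to show that $\Phi(\sigma)\in\Hrel$ implies $\sigma\in\Klc$. Any such
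$\sigma$ lies on a segment parallel to $\diag(1,-1,0)$ whose endpoints are
mapped to the graph of $\psi$. We may therefore assume that
$\Phi(\sigma)=(p_*,r_*)$ with $r_*=\psi(p_*)$, and that this point is not in
$H$.

The proof of Lemma \ref{lemmainner} provides a curve $\gamma$ on $[a,b]\ni p_*$
as in Lemma \ref{lemmaarcs}, with endpoints in $H$ and $\gamma(p_*)\ge r_*$. Its
graph lies in $G=\Hrel$, so $\gamma$ touches $\psi$ from below at $p_*$, and
$a<p_*<b$. By the slope condition, $\gamma$ is of the second form and
$|p_*-s|\le r_*/2$.

The eigenvalues of $\sigma$ can be written as $p_*+r_*\cos(\alpha+2\pi i/3)$,
$i=0,1,2$. The largest is at least $p_*+r_*/2$ and the smallest is at most
$p_*-r_*/2$, so there is a unit vector $n$ with $n\cdot\sigma n=s$. The matrix
$\xi(p):=\sigma+\frac32(p-p_*)(\Id-n\otimes n)$ has pressure $p$, and
\[
 r^2(\xi(p))=r_*^2+2(p-p_*)(p_*-s)+(p-p_*)^2=\gamma^2(p).
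\]
Thus $\sigma$ lies on the rank-two segment $[\xi(a),\xi(b)]$, whose endpoints
are in $K$.
\end{proof}

We end with an example showing that Theorem \ref{theomain} is false without the
connectedness assumption.

\begin{lemma}
Let $H:=\{(0,1),(N,0)\}$ in the coordinates $(p,r)$, and let $K:=\Phi^{-1}(H)$.
If $N>1$ is large enough, then $y:=(1/N,0)$ belongs to $\Hrel$, but not to
$\Phi(\Km)$ for any $m\in(1,\infty]$.
\end{lemma}
\begin{proof}
We have $y\in\hat H^\conv$ and
$f_s(y)=(1-N^{-2})f_s(0,1)+N^{-2}f_s(N,0)$ for all $s$, hence $y\in\Hrel$.

Suppose that $y=\Phi(\sigma)$ with $\sigma\in\Km$. By Lemma \ref{lemmachain}, we
may assume $m<\infty$. Take $u_j:\T\to K$ as in \eqref{equj} and set
$v_j:=p(u_j)-p(\bar u_j)$. By (B), the sequence $Ru_j$ is bounded in $L^8$, so
by interpolation it tends to zero in $L^4$. Since $r(u_j)\le1$, \eqref{eqsplit}
and (B) give $\limsup_j\|v_j\|_{L^4}\le C$, with $C$ independent of $N$. On the
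other hand, $p(u_j)=N$ on a set of measure $\mu_j=p(\bar u_j)/N\to N^{-2}$, and
$v_j=N(1-\mu_j)$ there. It follows that $\sqrt N(1-N^{-2})\le C$, which fails
for large $N$.
\end{proof}

\end{document}
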